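\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\nt}{\,{\nmid}\,}

\begin{document}

\title{An Elementary Proof of the Dichotomy for Rooted Phylogeny Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rooted phylogeny problem asks for a binary tree that satisfies given
disjunctions of rooted triples, where the permitted forms of disjunction are
fixed in advance. The dichotomy of Bodirsky and Mueller states that formulas
made of so-called tame disjunctions can be decided in time $O(m\log^2 n)$, and
that every other disjunction leads to an NP-complete problem. We give a short
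combinatorial proof. An extremal argument with tree rotations shows that every
disjunction that is not tame simulates a forbidden triple, and forbidden
triples encode hypergraph 2-coloring. The proof uses no classification of
Boolean constraints, no universal algebra, and no Ramsey theory, and it avoids
an incorrect step of the original argument. We also give a direct proof that
Datalog cannot decide the consistency of rooted triples.
\end{abstract}

\maketitle

\section{Introduction}

Evidence about an evolutionary tree usually concerns only a few species at a
time, and a basic task in phylogenetic reconstruction is to decide whether such
pieces of evidence fit together. The smallest informative piece is a
\emph{rooted triple} $xy|z$, which says that $x$ and $y$ have a common ancestor
that is not an ancestor of $z$. Deciding whether a list of triples holds in some
tree is known as the \emph{rooted triple consistency problem}.

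Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU} solved this problem in polynomial
time, and Henzinger, King, and Warnow~\cite{HKW} accelerated their algorithm by
means of dynamic graph connectivity. Negative information is harder to handle.
Bryant~\cite{Bryant} proved that it is NP-complete to decide whether a list of
\emph{forbidden} triples can be avoided, and Ng, Steel, and Wormald~\cite{NSW}
obtained a similar result for forbidden subtrees.

Bodirsky and Mueller~\cite{BM} treat these problems together, by considering
conjunctions of clauses whose literals are rooted triples. They call a clause
\emph{tame} if it holds in all trees or has the form
$xy|z_1\vee\dots\vee xy|z_p$. Their main result is that formulas with tame
clauses can be decided in almost linear time, whereas any single clause that is
not tame gives an NP-complete problem. Their hardness argument passes to a
surjective Boolean constraint satisfaction problem, and then appeals to Post's
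lattice and to a classification by Creignou and H\'ebrard. The passage loses too
much information for some clauses; see Example~\ref{ex:triangle}. Later,
Bodirsky, Jonsson, and Pham~\cite{BJP} classified the much larger family of
constraints that are first-order definable from rooted triples. Their work
identifies the forbidden triple as the source of hardness for rooted problems.
Its proof uses polymorphisms of an infinite homogeneous structure and a Ramsey
theorem for trees.

In this paper we go from a clause to the forbidden triple by an explicit
construction. Call $\{x,y\}$ the \emph{pair} of the literal $xy|z$. Among the
trees that falsify a clause that is not tame, we choose one in which the pairs
are separated as close to the root as possible. This leads to a subtree of the
shape $(X,(Y,Z))$ with one pair between $X$ and $Y$ and another between $X$ and
$Z$. The clause can then be made true by moving $X$ into $Y$, and also by moving
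$X$ into $Z$, but it is false if $X$ stays where it is. This is the behavior of a
forbidden triple. The only external result in the hardness proof is the
NP-completeness of hypergraph 2-coloring.

The hardness proof is in Section~\ref{sect:hard}; it depends only on
Section~\ref{sect:phylo} and Definition~\ref{def:tame}.
Section~\ref{sect:alg} proves the algorithmic half of the dichotomy, along the
lines of~\cite{ASSU,HKW,BM}. Section~\ref{sect:datalog}, which is not needed for
the dichotomy, reproves the other result of~\cite{BM}, that rooted triple
consistency is not in Datalog, using finite trees only.

\section{Phylogeny Problems}\label{sect:phylo}

A \emph{tree on} a finite set $V$ is a rooted binary tree with leaf set $V$; we
allow $|V|\le 1$. The set of leaves below a vertex is a \emph{cluster}. We
identify vertices with their clusters, and so speak of the children and the
sibling of a cluster. Any two clusters are nested or disjoint. If $S$ and $T$
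are trees on disjoint non-empty sets, then $(S,T)$ is the tree whose root has the
two subtrees $S$ and $T$.

The triple $xy|z$ \emph{holds} in a tree if $x,y,z$ are distinct leaves and some
cluster contains $x$ and $y$ but not $z$. We do not distinguish $xy|z$ from
$yx|z$. On three distinct leaves, exactly one of the three possible triples
holds. If $T$ is a tree on $V$ and $P\subseteq V$, the \emph{restriction} $T[P]$
is the tree on $P$ whose clusters are the non-empty intersections of $P$ with
clusters of $T$. We also say that $T$ \emph{extends} $T[P]$. A triple on $P$
holds in $T[P]$ if and only if it holds in $T$.

\begin{defi}
A \emph{clause} is a disjunction of triples, its \emph{literals}. The
\emph{pairs} of a clause are the sets $\{x,y\}$ for which it has a literal
$xy|z$. A \emph{rooted triple formula} is a conjunction of clauses. A
\emph{solution} of the formula is a tree whose leaves include all the variables
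and in which each clause has a literal that holds. A clause is \emph{trivial} if
every tree on its variables satisfies it.
\end{defi}

In~\cite{BM}, several variables may be mapped to the same leaf. This gives the
same satisfiable formulas: replacing such a leaf by a tree on the variables
mapped to it keeps all true literals true. A literal with a repeated variable
never holds. As in~\cite{BM}, such literals are always deleted.

\begin{exa}
The \emph{forbidden triple} $yz\nt x$ is the clause $xy|z\vee xz|y$. For distinct
leaves $x,y,z$, it holds if and only if every cluster that contains $y$ and $z$
also contains $x$.
\end{exa}

For a class $\mathcal C$ of clauses, let $\mathcal C^*$ consist of the clauses
that arise from members of $\mathcal C$ by substituting variables for variables,
not necessarily injectively.

\begin{prob}[Rooted phylogeny problem for $\mathcal C$]\mbox{}\\
INSTANCE: A conjunction $\Phi$ of clauses from $\mathcal C^*$.\\
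QUESTION: Does $\Phi$ have a solution?
\end{prob}

The problem is in NP, with a tree on the variables as a certificate. Rooted
triple consistency is the case $\mathcal C=\{xy|z\}$.

We need two simple facts. The first is the well-known amalgamation property of
trees (see~\cite{BJP}). The second appears in~\cite[Section~2]{BM}, with a
different proof.

\begin{lem}\label{lem:glue}
Two trees $S$ and $T$ with the same restriction to their common leaves have a
common extension.
\end{lem}

\begin{proof}
Let $P$ be the set of common leaves; the case $P=\emptyset$ is clear. If $u$ is a
leaf of $T$ outside $P$, let $A$ be its sibling in $T[P\cup\{u\}]$. Then $A$ is a
cluster of $T[P]=S[P]$, so $A=K\cap P$ for a cluster $K$ of $S$. Insert $u$ into
$S$ as the sibling of $K$. The two trees now agree on $P\cup\{u\}$, and we repeat
until $S$ contains all leaves of $T$.
\end{proof}

\begin{lem}\label{lem:triple}
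If a clause $\phi$ is neither empty nor trivial, then $xy|z$ is equivalent to a
conjunction of two clauses from $\{\phi\}^*$.
\end{lem}

\begin{proof}
Take a tree $T$ on the variables of $\phi$ that falsifies $\phi$, and a literal
$pq|r$ of $\phi$. By symmetry we may assume that $pr|q$ holds in $T$. Let
$A\ni p$ and $B\ni r$ be the children of the smallest cluster containing $p$ and
$r$. Substitute $x$ for the variables in $A$, $z$ for those in $B$, and $y$ for
all others, including $q$. The resulting clause $\psi(x,y,z)$ contains $xy|z$. It
does not contain $xz|y$, which could only come from a literal that holds in $T$
because of the cluster $A\cup B$. So $\psi(x,y,z)$ is $xy|z$ or $xy|z\vee yz|x$.
In both cases $\psi(x,y,z)\wedge\psi(y,x,z)$ is equivalent to $xy|z$.
\end{proof}

\section{Datalog}\label{sect:datalog}

A \emph{Datalog program} is a finite set of rules. A rule derives an atom with an
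auxiliary relation symbol from finitely many premises, each a triple or an
auxiliary atom; every variable of the rule occurs in a premise. The program
\emph{solves} rooted triple consistency if it derives the nullary atom
\emph{false} from exactly the unsatisfiable sets of triples.

\begin{thm}[Bodirsky and Mueller]\label{thm:datalog}
No Datalog program solves rooted triple consistency.
\end{thm}

As in~\cite{BM}, we use instances that are unsatisfiable but locally sparse. The
good trees defined below form a winning strategy in the existential pebble game
of Kolaitis and Vardi~\cite{KV}, and the end of the proof is the usual unfolding
of a derivation (compare~\cite{BD}). Counting variables that occur only once is
familiar from lower bounds for resolution~\cite{CS,BW}.

\begin{lem}\label{lem:sparse}
For every $s$ there is an unsatisfiable set $\Phi$ of triples such that any
$t\le s$ of them involve at least $2t$ variables.
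\end{lem}

\begin{proof}
On variables $v_1,\dots,v_n$ take the triples $v_iv_{i+1}|z_i$ for $1\le i<n$,
where each $z_i$ is chosen independently and uniformly among the other $n-2$
variables. In any tree on these variables, some $v_i$ and $v_{i+1}$ lie in
different children of the root. So there is no solution.

Consider a set $I$ of $t\le s$ indices that consists of $c$ maximal runs of
consecutive integers. For fixed $s$ and $c$ there are $O(n^c)$ such sets. The
pairs indexed by $I$ cover $t+c$ variables. If the triples indexed by $I$ involve
fewer than $2t$ variables, then at least $c+1$ of the $z_i$ with $i\in I$ equal
one of these $t+c$ variables or an earlier $z_j$ with $j\in I$. This has
probability $O(n^{-c-1})$. The total probability of failure is therefore
$O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:datalog}]
Suppose that a program with at most $k\ge 1$ variables per rule solves the
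problem. Take $\Phi$ from Lemma~\ref{lem:sparse} with $s=2k^2$. Let $T$ be a tree
on a set $P$ of at most $k$ variables of $\Phi$. A set $\Psi\subseteq\Phi$
\emph{refutes} $T$ if no extension of $T$ satisfies $\Psi$. We call $T$
\emph{good} if no set of at most $s$ triples of $\Phi$ refutes it. A good tree
satisfies all triples of $\Phi$ on its leaves, and its restrictions are good.

If $T$ is not good, then a smallest set $\Psi$ that refutes it has size
$t\le|P|$. Indeed, $\Psi$ has $3t$ occurrences of at least $2t$ variables, so at
least $t$ variables occur only once. If $t>|P|$, one of them, say $u$, is not in
$P$. By minimality, some extension of $T$ satisfies the triples of $\Psi$ that do
not contain $u$. We may assume that its leaves include all variables of $\Psi$
other than $u$, but not $u$. The remaining triple has the form $ab|u$ or $ua|b$.
We satisfy it by inserting $u$ as the sibling of the root or of $a$,
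respectively, a contradiction.

In particular, the empty tree is good. Moreover, if $T$ is good, $|P|<k$, and $u$
is a further variable of $\Phi$, then one of the at most $2k$ extensions of $T$
to $P\cup\{u\}$ is good. Otherwise each of them is refuted by at most $k$
triples, and all these triples together, at most $s$ in number, refute $T$.

We now prove the following by induction on derivations. \emph{If the program
derives $R(\bar a)$ from $\Phi$, and $T$ is a good tree on the entries of
$\bar a$, then the program derives $R(\bar a)$ from the triples that hold in some
extension of $T$.} Extend $T$ to a good tree $T'$ on the at most $k$ variables
used in the last rule application. The triples among the premises hold in $T'$.
For each auxiliary premise $R_i(\bar a_i)$, apply the inductive hypothesis to the
restriction of $T'$ to $\bar a_i$. This gives a tree $S_i$, in which we give
fresh names to the leaves outside $\bar a_i$. By Lemma~\ref{lem:glue}, applied
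repeatedly, $T'$ and all the $S_i$ have a common extension. From its triples the
program obtains all the premises, and hence $R(\bar a)$.

The program derives \emph{false} from $\Phi$. Taking the empty tree for $T$, we
see that it also derives \emph{false} from a satisfiable set of triples, a
contradiction.
\end{proof}

\section{The Algorithm}\label{sect:alg}

\begin{defi}[\cite{BM}]\label{def:tame}
A clause is \emph{tame} if it is trivial or has at most one pair.
\end{defi}

Figure~\ref{fig:alg} shows a non-recursive form of the algorithm
of~\cite{ASSU,BM}. As in~\cite{BM}, the bound on the running time uses the
following data structure. It is not needed for membership in P.

\begin{thm}[Holm, de Lichtenberg, and Thorup~\cite{HLT}]\label{thm:hlt}
A graph on $n$ vertices, initially without edges, can be maintained
deterministically under edge insertions, edge deletions, and queries whether two
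vertices are connected, in amortized time $O(\log^2 n)$ per operation.
\end{thm}

\begin{figure}[ht]
\fbox{\parbox{0.9\textwidth}{
Input: a rooted triple formula $\Phi$ with variables $V$ whose clauses are tame.
\begin{enumerate}
\item If a clause is empty, answer `no'. Discard all clauses with more than one
pair.
\item Let $F$ be the multigraph on $V$ that has the pair of each remaining clause
as an edge.
\item While some clause has variables in different components of $F$, remove this
clause and its edge.
\item Answer `yes' if no clause is left, and `no' otherwise.
\end{enumerate}}}
\caption{Deciding formulas with tame clauses.}\label{fig:alg}
\end{figure}

\begin{thm}[Bodirsky and Mueller]\label{thm:alg}
Satisfiability of a rooted triple formula with $n$ variables and $m$ literals,
all of whose clauses are tame, can be decided in time $O(m\log^2 n)$.
\end{thm}

\begin{proof}
Step~(1) is correct because the discarded clauses are trivial. Suppose that a
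clause is left at the end, and let $K$ be the component containing its edge. For
any tree $T$ on $V$, some edge of this component joins the two children of the
root of $T[K]$. The clause of that edge has all its variables in $K$, since it
was not removed. So it is false in $T$, and $\Phi$ is unsatisfiable.

Suppose that no clause is left. Any two sets that occur as components during the
run are nested or disjoint. Hence there is a tree on $V$ in which all of them are
clusters: order them, together with $V$, by inclusion, and resolve vertices with
more than two children arbitrarily. When a clause $xy|z_1\vee\dots\vee xy|z_p$
was removed, the component of $x$ and $y$ missed some $z_i$. So this tree
satisfies $\Phi$.

For the running time, store $F$ as in Theorem~\ref{thm:hlt}, with counters for
parallel edges. Keep for each variable a component label and the list of its
occurrences in the input, and keep a queue of the clauses that are ready for
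removal. The labels, lists, and queue can be initialized in time $O(m)$. After
deleting an edge $\{x,y\}$, ask whether $x$ and $y$ are still connected. If not,
a component has broken into two parts. Using the occurrence lists, search from
$x$ and from $y$ in alternating steps until one part is exhausted. Give that part
a new label and inspect the literals in which its variables occur. If such a
literal now carries two different labels, queue its clause, unless it was
discarded or queued before.

This work is linear in the number of occurrences in whichever part has fewer of
them. We may therefore charge it to the occurrences in a part with at most half
of the variables of the old component. Each occurrence is charged at most
$\log_2 n$ times, for a total of $O(m\log n)$. The $O(m)$ operations on the data
structure take time $O(m\log^2 n)$.
\end{proof}

\section{Complexity Classification}\label{sect:hard}

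We now prove the hardness half of the dichotomy.

\begin{thm}[Bodirsky and Mueller]\label{thm:hard}
If a class $\mathcal C$ of clauses contains a clause that is not tame, then the
rooted phylogeny problem for $\mathcal C$ is NP-complete.
\end{thm}

We first find a suitable tree that falsifies the clause. We then use this tree to
simulate a forbidden triple, and finally show that forbidden triples are hard. A
pair \emph{joins} two disjoint sets if it has one element in each.

\begin{lem}\label{lem:fork}
Let $\phi$ be a clause with variables $V$ that is not tame. Then some tree $T$ on
$V$ falsifies $\phi$ and has a subtree $(T[X],(T[Y],T[Z]))$ such that one pair of
$\phi$ joins $X$ and $Y$ and another joins $X$ and $Z$.
\end{lem}

\begin{proof}
The \emph{span} of a pair in a tree is the smallest cluster that contains it.
Since $\phi$ is not trivial, some tree on $V$ falsifies it. Choose such a tree
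$T$ for which the sum of the sizes of the spans of the pairs of $\phi$ is
maximal.

Suppose that some pair has a span other than $V$. Let $Y$ and $Z$ be the children
of this span, and let $X$ be its sibling. Assume that no pair joins $X$ and $Y$,
and perform the rotation
\[
 (T[X],(T[Y],T[Z]))\quad\longrightarrow\quad((T[X],T[Y]),T[Z]).
\]
It replaces the cluster $Y\cup Z$ by $X\cup Y$ and keeps all other clusters. A
triple can only become true if its pair joins $X$ and $Y$, so $\phi$ remains
false. The spans of the pairs that join $Y$ and $Z$ grow, and the spans of all
other pairs of $\phi$ are unchanged. This contradicts maximality. Hence some pair
joins $X$ and $Y$, and by symmetry some pair joins $X$ and $Z$.

Otherwise, every pair joins the two children $X$ and $W$ of the root. As $\phi$
has two different pairs, one of the children, say $W$, contains two different
variables $y$ and $z$ that belong to pairs. Replace $T[W]$ by any tree on $W$
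whose root has children $Y\ni y$ and $Z\ni z$. Every pair still has span $V$, so
$\phi$ is still false, and the new tree is as required.
\end{proof}

\begin{prop}\label{prop:gadget}
Let $\phi$ be a clause that is not tame. Then there are distinct variables
$x,y,z$ of $\phi$ and a conjunction $\Gamma$ of $\phi$ with triples such that
$\Gamma\wedge xy|z$ and $\Gamma\wedge xz|y$ are satisfiable, but
$\Gamma\wedge yz|x$ is not.
\end{prop}

\begin{proof}
Take $T,X,Y,Z$ from Lemma~\ref{lem:fork}, and pairs $\{x,y\}$ and $\{x',z\}$ of
$\phi$ with $x,x'\in X$, $y\in Y$, and $z\in Z$; possibly $x=x'$. Call a triple
\emph{mixed} if its variables lie in $X\cup Y\cup Z$ and meet both $X$ and
$Y\cup Z$. Let $\Theta$ be the conjunction of all triples that hold in $T$ and
are not mixed. With one new variable $u$, whose role is to keep $X$ together, put
\[
 \Gamma\;:=\;\phi\;\wedge\;\Theta\;\wedge\;uy|z\;\wedge
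 \bigwedge_{v\in X\setminus\{x\}}xv|u .
\]

We first construct the two solutions. Remove the leaves in $X$ from $T$, and
replace the leaf $y$ by $(u,y)$. From the resulting tree we obtain
\begin{itemize}
\item $T_1$ by replacing the leaf $y$ by $T[X]$, and then the leaf $x$ by $(x,y)$;
\item $T_2$ by replacing the leaf $z$ by $T[X]$, and then the leaf $x'$ by
$(x',z)$.
\end{itemize}
In each of these trees a pair of $\phi$ is a cluster, so $\phi$ holds. Both arise
from $T$ by rebuilding the subtree on $X\cup Y\cup Z$ without changing the
restrictions to $X$ and to $Y\cup Z$, so $\Theta$ holds. In $T_1$, the clusters
$X\cup\{y\}$ and $X\cup\{u,y\}$ give the remaining triples of $\Gamma$ as well as
$xy|z$. In $T_2$, the clusters $X\cup\{z\}$ and $\{u,y\}$ give the remaining
triples of $\Gamma$ as well as $xz|y$.

Now suppose that a tree $S$ satisfies $\Gamma\wedge yz|x$. Let $K$ be a cluster
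of $S$ that contains $y$ and $z$ but not $x$. The formula $\Gamma$ contains
$vy|z$ for all $v\in(Y\cup\{u\})\setminus\{y\}$, and $vz|y$ for all
$v\in Z\setminus\{z\}$. Hence $Y\cup Z\cup\{u\}\subseteq K$. Let $L$ be the
largest cluster of $S$ that contains $x$ but not $u$. The triples $xv|u$ give
$X\subseteq L$. Since $u\in K\setminus L$ and $x\in L\setminus K$, the clusters
$K$ and $L$ are disjoint. Thus $X$ and $Y\cup Z$ lie in disjoint clusters in $S$,
as they do in $T$, and so $S$ and $T$ agree on the mixed triples. By $\Theta$
they agree on all other triples on the variables of $\phi$. Therefore $\phi$ is
false in $S$, a contradiction.
\end{proof}

The next statement is due to Bryant~\cite{Bryant}. We include a short reduction
which, like the one in~\cite{BM}, reads a Boolean assignment off the two children
of the root. It starts from the following problem, shown to be NP-complete by
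Lov\'asz~\cite{Lovasz}: given a finite set $U$ and a non-empty family $E$ of
three-element subsets of $U$, can $U$ be colored with two colors so that no
member of $E$ is monochromatic?

\begin{prop}\label{prop:forbidden}
Satisfiability of conjunctions of forbidden triples, each on three distinct
variables, is NP-hard.
\end{prop}

\begin{proof}
Use the elements of $U$ as variables. For each $e=\{p,q,r\}\in E$, listed in some
fixed order, introduce a new variable $c_e$ and the clauses
\[
 qr\nt c_e\qquad\text{and}\qquad pc_e\nt v\quad\text{for all }v\in U\setminus\{p\}.
\]
In a solution, a cluster that contains $e$ also contains $c_e$, and hence all of
$U$. So neither child of the smallest cluster containing $U$ contains a member of
$E$, and these two children define a proper coloring.

Conversely, given a proper coloring, take a tree on $U$ in which the color
classes are the children of the root. For each $e=\{p,q,r\}$ in turn, choose one
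of $q$ and $r$ whose color differs from that of $p$, and insert $c_e$ as its
sibling. Then $qr\nt c_e$ holds. The clauses $pc_e\nt v$ hold because $p$ and
$c_e$ lie in different children of the root. Later insertions do not affect these
clauses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We have seen that the problem is in NP. Choose $\phi\in\mathcal C$ that is not
tame, and let $\Gamma,x,y,z$ be as in Proposition~\ref{prop:gadget}. By
Lemma~\ref{lem:triple}, the fixed formula $\Gamma$ can be written with clauses
from $\mathcal C^*$. Given an instance $\Phi$ of the problem in
Proposition~\ref{prop:forbidden}, replace each clause $bc\nt a$ by a copy of
$\Gamma$ in which $x,y,z$ are renamed to $a,b,c$ and all other variables are
fresh.

A solution of the new formula satisfies $\Phi$, because each copy of $\Gamma$
excludes the corresponding triple $bc|a$. Conversely, let $S$ be a tree on the
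variables of $\Phi$ that satisfies $\Phi$. Each copy of $\Gamma$ has a solution,
on its own variables, that agrees with $S$ on $\{a,b,c\}$. Adding these solutions
to $S$ one at a time by Lemma~\ref{lem:glue} gives a solution of the new formula.
\end{proof}

\begin{cor}
The rooted phylogeny problem for $\mathcal C$ can be solved in time
$O(m\log^2 n)$ if all clauses in $\mathcal C^*$ are tame, and is NP-complete
otherwise.
\end{cor}

\begin{proof}
The classes $\mathcal C$ and $\mathcal C^*$ define the same problem. Apply
Theorem~\ref{thm:alg} or Theorem~\ref{thm:hard} to $\mathcal C^*$.
\end{proof}

Substitution preserves the property of having at most one pair. So if
$\mathcal C$ has no trivial clauses, the condition in the corollary just says that
all clauses in $\mathcal C$ are tame. For trivial clauses, tameness has to be
required of the clauses as they occur in the input, as in Theorem~\ref{thm:alg}
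and in the input specification of the algorithm in~\cite{BM}. For instance,
identifying $x$ and $y$ turns the trivial clause
$xy|z\vee xz|y\vee yz|x\vee ab|c\vee ac|b$ into a forbidden triple.

\begin{exa}\label{ex:triangle}
The clause $\phi=xy|w\vee yz|w\vee zx|w$ is false in the tree $(x,(y,(z,w)))$ and
has three pairs, so it is not tame. This tree satisfies Lemma~\ref{lem:fork} with
$X=\{x\}$, $Y=\{y\}$, and $Z=\{z,w\}$, and we obtain
$\Gamma=\phi\wedge zw|y\wedge uy|z$.

The proof in~\cite[Section~5]{BM} associates with $\phi$ its Boolean \emph{split
formula}, which is equivalent to
$(x\leftrightarrow y)\vee(y\leftrightarrow z)\vee(z\leftrightarrow x)$. This is a
tautology. Hence the intermediate claim made there, that the split formula of a
clause that is not tame is never Horn, dual Horn, affine, or bijunctive, fails
for $\phi$. As we have shown, the theorem itself is unaffected.
\end{exa}

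\section{Concluding Remarks}

All hard cases of the dichotomy come from one configuration, the subtree of
Lemma~\ref{lem:fork}, and one gadget, which consists of the given clause, some
triples, and one extra variable. Variables of the clause are identified only in
Lemma~\ref{lem:triple}. So if the triple $xy|z$ is available, hardness holds even
when only injective substitutions are allowed. Without the triple this can fail.
The clause $ab\nt c\vee cd\nt a$ is not tame, but it only excludes the tree
$((a,b),(c,d))$, and so all its injective copies hold in any tree of the form
$(v_1,(v_2,(v_3,\dots)))$.

Our argument relies on the fact that a clause holds as soon as one of its pairs
is a cluster. General Boolean combinations of triples do not have this property,
and we do not know whether the full classification in~\cite{BJP} has a comparably
elementary proof.

\end{document}
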